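# Optimal dipole bounds on diffraction and rapidity gap survival in baryon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total, diffractive and colour-exchange cross sections of a three-quark state are bounded in terms of those of the colour dipole. The bounds hold for any number of exchanged gluons, in every SU(3) field configuration, and are optimal.

## 1 Introduction

One of the early successes of the quark model was the estimate that baryon and meson cross sections stand in the ratio 3/2 [1]. In Quantum Chromo-Dynamics (QCD) the simplest object that scatters at high energy is not a quark but a colour dipole [2]. Its interaction with the proton is probed in inclusive and diffractive deep inelastic scattering (DIS). To carry this information over to hadron collisions one must know how a three-quark state is related to dipoles.

The DIS 2008 summary on diffraction [3] reviews the passage from HERA to hadron colliders. It closes with the result of J. Bartels and L. Motyka [4] on the coupling of a baryon to at most four Reggeized gluons. Besides three dipole-like terms and the Odderon, they found a $C$-even term with no dipole counterpart, which suggests that baryons unitarise in a more complicated way. This is the result strengthened here.

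It had been noted earlier that gluon emission from three quarks does not fit the dipole cascade [5]. The evolution equation of the three-quark operator is now known at leading and next-to-leading order [6], but it is not closed. In the Gaussian model the operator can be averaged exactly [7]. Phenomenology uses either a point-like diquark, as in the recent Odderon analysis [8], or the formula

$$\sigma_{3q}=\tfrac12\left[\sigma(r_{12})+\sigma(r_{23})+\sigma(r_{31})\right],\tag{1}$$

which B. Kopeliovich, I. Potashnikova and I. Schmidt [9] adopt explicitly as an unproved assumption.

Two earlier kinds of inequality are close in spirit to the present ones. T. Lappi et al. [10] used the SU(3) group manifold to bound the dipole Odderon by the dipole Pomeron. S. Nussinov [11] obtained baryon–meson inequalities for masses. I am not aware of an earlier all-order comparison of baryon and dipole cross sections.

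It is shown below that (1) is always an upper bound, and that its error never exceeds half the sum of the three *diffractive* dipole cross sections. Section 2 fixes the framework, Section 3 states the results and Section 4 proves them.

## 2 Diffraction in $ep$ and baryon interactions

### 2.1 Eikonal amplitudes

A fast quark crossing the target at transverse position $x_i$ is rotated in colour by a Wilson line $U_i\in SU(3)$. The $S$-matrices of a dipole and of a three-quark singlet are

$$S_{ij}=\tfrac13\,\mathrm{tr}\,U_iU_j^\dagger,\qquad 
B=\tfrac16\,\epsilon_{abc}\,\epsilon_{a'b'c'}\,U_1^{aa'}U_2^{bb'}U_3^{cc'} .\tag{2}$$

The target is described by a probability distribution of Wilson lines, with average $\langle\cdots\rangle$. Gluon radiation is assigned to this distribution, so it depends on rapidity.

Nothing is assumed about the distribution except that it is positive. This covers the McLerran–Venugopalan model, non-Gaussian and hot-spot models, and their leading-logarithmic JIMWLK evolution to any rapidity [12].

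### 2.2 Inclusive and diffractive cross sections

For $X=S_{ij}$ or $X=B$ define

$$T=2(1-\mathrm{Re}\,X),\qquad D=|1-X|^2,\qquad I=1-|X|^2,\qquad T=D+I .\tag{3}$$

Averaging over the target and integrating over the impact parameter gives $\sigma_{\rm tot}$, $\sigma_{\rm diff}$ and $\sigma_{\rm in}$, respectively. As in the Good–Walker picture [13], $\sigma_{\rm diff}$ counts scattering in which the projectile stays a colour singlet. It includes elastic scattering and is summed over all final states of the target. The remainder $\sigma_{\rm in}$ counts colour exchange.

At leading order, the inclusive DIS cross section and the $q\bar q$ part of the diffractive one are the dipole $\sigma_{\rm tot}(r)$ and $\sigma_{\rm diff}(r)$ folded with the same photon wave function.

In Section 3, $\sum$ runs over the pairs $(12),(23),(31)$. Statements without $\langle\cdots\rangle$ hold for **all** $U_1,U_2,U_3\in SU(3)$, and therefore for every target.

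## 3 Results for baryon scattering

### 3.1 Total cross section

**Result 1.** *The baryon and dipole operators obey*

$$|S_{12}+S_{23}+S_{31}|\le 1+2\,\mathrm{Re}\,B,\tag{4}$$

$$4\,\mathrm{Re}\,B\le 1+\sum|S_{ij}|^2-|S_{12}-S_{23}|^2-|S_{31}-S_{23}|^2 .\tag{5}$$

*In particular,*

$$\boxed{\ \tfrac12\sum I_{ij}\ \le\ T_B\ \le\ \tfrac12\sum T_{ij}\ }\tag{6}$$

After averaging and integration, (6) reads

$$\tfrac12\sum\left[\sigma_{\rm tot}(r_{ij})-\sigma_{\rm diff}(r_{ij})\right]\le\sigma^{3q}_{\rm tot}\le\tfrac12\sum\sigma_{\rm tot}(r_{ij}).\tag{7}$$

The relative uncertainty of (1) is thus at most the diffractive fraction for dipoles of the relevant sizes.

Eq. (7) can be folded with any valence wave function. If a baryon and a meson have the same distribution of pair separations, the ratio of their total cross sections is at most 3/2.

The deviation from (1) is $Q=\frac12\sum T_{ij}-T_B$. It vanishes when two quarks coincide and starts with four gluons (Section 4.7). It is the $C$-even three-quark contribution whose lowest order was found in [4]. By (6), to all orders and at every rapidity,

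$$0\le Q\le\tfrac12\sum D_{ij}.\tag{8}$$

This term therefore always screens, and it can never outgrow dipole diffraction.

### 3.2 Rapidity gap survival

Three spectator quarks leave a gap unfilled if they exchange no colour with the target. At fixed positions their eikonal survival probability [14] is $\langle|B|^2\rangle$. Let $p_{10}$ be the probability that they emerge as a colour decuplet, a channel that has been invoked for baryon stopping [15].

**Result 2.** *One has $I_B=\frac12\sum I_{ij}-p_{10}$ and $p_{10}\le D_B$. Moreover,*

$$\tfrac12\Big(\sum|S_{ij}|^2-1\Big)\le|B|^2\le\tfrac14\Big(1+\sum|S_{ij}|^2\Big),\tag{9}$$

*or equivalently $\frac14\sum I_{ij}\le I_B\le\frac12\sum I_{ij}$.*

This also locates the onset of saturation. Take a homogeneous, isotropic target with continuous correlators, and a baryon of fixed shape whose size is its longest side. Let $R_B(\kappa)$ and $R_{q\bar q}(\kappa)$ be the smallest sizes at which $\langle I\rangle$ reaches a level $\kappa$. For $0<\kappa<1/3$,

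$$R_{q\bar q}(2\kappa/3)\le R_B(\kappa)\le R_{q\bar q}(8\kappa/3).\tag{10}$$

Whenever the dipole shows geometric scaling, the baryon saturation scale therefore grows with energy at the same rate, up to a bounded factor.

### 3.3 Diffractive cross section and the Odderon

**Result 3.** *One has*

$$D_B\le\tfrac34\sum D_{ij},\tag{11}$$

$$(\mathrm{Im}\,B)^2\le\tfrac49\,(1-\mathrm{Re}\,B)^3 .\tag{12}$$

Eq. (11) gives $\sigma^{3q}_{\rm diff}\le\frac34\sum\sigma_{\rm diff}(r_{ij})$. By Result 2, the same quantity bounds the decuplet cross section.

Eq. (12) extends the Odderon bound of [10] to baryons. Together with (6), (11) and the Cauchy–Schwarz inequality it yields

$$(\mathrm{Im}\langle B\rangle)^2\le\tfrac1{12}\sum\langle T_{ij}\rangle\,\sum\langle D_{ij}\rangle .$$

### 3.4 Multiple scattering in a nucleus

For a Glauber target the bounds exponentiate, and so remain informative up to the black-disk limit. Suppose the Wilson lines are ordered products over a Poisson number of independent, identically distributed scatterers. The field of each scatterer may be arbitrarily strong and non-Gaussian. Its distribution is only required to be invariant under global colour rotations. Let $A_{ij}=(9|S_{ij}|^2-1)/8$ be the gluon dipole.

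**Result 4.** *For every such target,*

$$\prod|\langle S_{ij}\rangle|^{1/2}\le|\langle B\rangle|\le\prod\langle A_{ij}\rangle^{2/9}.\tag{13}$$

In the Gaussian model $\langle A\rangle=\langle S\rangle^{9/4}$, so the two sides coincide and reproduce the formula of [7]. In general, the departure from that formula is limited by the violation of Casimir scaling.

### 3.5 Optimality

**Result 5.** *Let $\nu$ be any probability distribution on $[0,1]$. There are two ensembles in which each of $S_{12},S_{23},S_{31}$ is distributed according to $\nu$, with these properties:*

- *the first attains the upper bound in (6) and the bound (11);*
- *the second attains the lower bound in (6).*

*The averaged upper bound in (9) is attained for every value of $\sum\langle|S_{ij}|^2\rangle$, and the lower bound whenever it is non-negative. The constant in (12) is also attained.*

Mixing the two ensembles produces every value between the limits in (6). For three identically distributed real dipoles, even complete knowledge of their distribution cannot narrow the interval.

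### 3.6 Summary

Within the eikonal approximation, the total and diffractive dipole cross sections control the scattering of three quarks for any number of gluons. The additional structure found in [4] has a definite sign and a bounded size.

The results apply to the valence state, with all radiation included in the target average. They do not by themselves give a number for the survival probability at the LHC, where one needs dipoles of hadronic size at very high energy.

## 4 Theoretical derivation

### 4.1 A lemma on SU(3) matrices

The operators (2) are unchanged by $U_i\to gU_ih$ with $g,h\in SU(3)$. One may therefore set $U_3=\mathbb 1$, $U_2=V=\mathrm{diag}(v_1,v_2,v_3)$ and $U_1=U$.

Write $u_a=U_{aa}$, and let $(a,b,c)$ always denote a cyclic permutation of $(1,2,3)$. Then $v_bv_c=\bar v_a$, and $6B=\mathrm{tr}\,U\,\mathrm{tr}\,V-\mathrm{tr}\,UV$. Hence

$$3S_{12}=\sum_a u_a\bar v_a,\quad 3S_{23}=\sum_a v_a,\quad 3S_{31}=\sum_a\bar u_a,\quad 6B=\sum_a u_a(v_b+v_c).\tag{14}$$

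**Lemma.** *Let $x_a\ge0$ and $m_a\in\mathbb C$ satisfy $|m_a|=x_bx_c$, with $m_1m_2m_3$ real and non-positive. Then there are vectors $z_a\in\mathbb C^3$ with $\|z_a\|=x_a$ and $(z_b,z_c)=-u_am_a$. With $Z=z_1+z_2+z_3$,*

$$\sum_a x_a^2-2\,\mathrm{Re}\sum_a u_am_a=\|Z\|^2\ge0 .\tag{15}$$

The scalar product is antilinear in its first argument. For diagonal $U$, (15) is the classical cosine inequality of Wolstenholme [16].

*Proof.* Let $G$ be the Hermitian matrix with unit diagonal and $G_{bc}=u_a$. Its $2\times2$ principal minors are $1-|u_a|^2\ge0$, and

$$\det G=(1-|u_1|^2)(1-|u_2|^2)-|u_1u_2-\bar u_3|^2 .$$

Since $U^\dagger=U^{-1}$ and $\det U=1$, the cofactor formula gives $u_1u_2-\bar u_3=U_{12}U_{21}$. The rows of $U$ are unit vectors, so $|U_{12}|^2\le1-|u_1|^2$ and $|U_{21}|^2\le1-|u_2|^2$. Thus $\det G\ge0$, and $G$ is the Gram matrix of three unit vectors $e_a$.

Choose numbers $y_a$ with $|y_a|=x_a$ and $\bar y_by_c=-m_a$. The three phase conditions are compatible because $\prod_a(-m_a)\ge0$. If some $x_a$ vanishes, at most one condition remains. The vectors $z_a=y_ae_a$ have the required properties. ∎

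### 4.2 Total cross section

For complex numbers $p,q$ of unit modulus,

$$(p-q)^2=-pq\,|p-q|^2 .\tag{16}$$

*Proof of (4).* For $|\zeta|=1$ take

$$x_a=|\zeta-v_a|,\qquad m_a=\bar\zeta(\zeta-v_b)(\zeta-v_c)=\zeta-(v_b+v_c)+\bar\zeta\,\bar v_a .\tag{17}$$

By (16), $m_1m_2m_3=-(x_1x_2x_3)^2$, so the Lemma applies. From (14),

$$\sum_a x_a^2=6-6\,\mathrm{Re}(\bar\zeta S_{23}),\qquad \sum_a u_am_a=3\zeta\bar S_{31}-6B+3\bar\zeta S_{12}.$$

Eq. (15) becomes

$$\|Z\|^2=6\left\{1+2\,\mathrm{Re}\,B-\mathrm{Re}\left[\bar\zeta\,(S_{12}+S_{23}+S_{31})\right]\right\}\ge0 .\tag{18}$$

Optimising over $\zeta$ gives (4). The choice $\zeta=1$ gives $\|Z\|^2=6Q$, and hence the upper bound in (6).

*Proof of (5).* Now take

$$x_a=|v_b-v_c|,\qquad m_a=-\bar v_a(v_a-v_b)(v_a-v_c).$$

By (16), $m_1m_2m_3=\prod_a(v_b-v_c)^2=-(x_1x_2x_3)^2$, so the Lemma applies again.

Put $t=\mathrm{tr}\,V=3S_{23}$. Then $v_a=t-(v_b+v_c)$ and $\bar v_a^{\,2}=\bar t\,\bar v_a-(v_b+v_c)$, so that

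$$m_a=(v_b+v_c)-v_a-\bar v_a^{\,2}=3(v_b+v_c)-t-\bar t\,\bar v_a .$$

Therefore

$$\sum_a u_am_a=18B-9S_{23}\bar S_{31}-9\bar S_{23}S_{12},\qquad \sum_a x_a^2=9-9|S_{23}|^2 .$$

Eq. (15) gives

$$4\,\mathrm{Re}\,B\le1-|S_{23}|^2+2\,\mathrm{Re}\left[\bar S_{23}(S_{12}+S_{31})\right].$$

Completing the squares gives (5). Dropping the last two terms of (5) gives the lower bound in (6). ∎

### 4.3 Gap survival

Let $\epsilon$ be the normalised singlet and $\psi=(U_1\otimes U_2\otimes U_3)\,\epsilon$ the outgoing colour state. Its singlet, octet and decuplet probabilities satisfy $p_1+p_8+p_{10}=1$, with $p_1=|B|^2$.

Let $P_{ij}$ exchange two colour indices, and put $W=U_1^\dagger U_2$. Since $P_{12}\epsilon=-\epsilon$,

$$(\psi,P_{12}\psi)=-(\epsilon,\,W\otimes W^\dagger\otimes\mathbb 1\;\epsilon)=-\tfrac16\left(|\mathrm{tr}\,W|^2-3\right)=\tfrac12\left(1-3|S_{12}|^2\right).$$

The operator $P_{12}+P_{23}+P_{31}$ equals $-3$, $0$ and $3$ on the singlet, the octets and the decuplet, respectively. Hence

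$$p_1-p_{10}=\tfrac12\Big(\sum|S_{ij}|^2-1\Big),$$

which is the identity in Result 2. The conditions $p_{10}\ge0$ and $p_{10}\le1-p_1$ give (9). By (6),

$$D_B=T_B-I_B\ge\tfrac12\sum I_{ij}-I_B=p_{10}.$$

For (10), let $\tilde U_i$ be the adjoint Wilson line. Its Hilbert–Schmidt distance satisfies $\|\tilde U_i-\tilde U_j\|^2=18\,I_{ij}$, so $\langle I_{ij}\rangle^{1/2}$ obeys the triangle inequality.

Write $\mathcal I(r)$ for the dipole average and $R$ for the longest side. The two shorter sides together contribute at least $\mathcal I(R)/2$. Result 2 then gives

$$\tfrac38\,\mathcal I(R)\le\langle I_B\rangle\le\tfrac32\max_{r\le R}\mathcal I(r),$$

and (10) follows. ∎

### 4.4 Diffraction and the Odderon

Set $S_1=S_{23}$, $S_2=S_{31}$, $S_3=S_{12}$, and write

$$S_k=1-N_k+iO_k,\qquad B=1-N_B+iO_B,\qquad n=N_1+N_2+N_3 .$$

Let $\Delta_1=N_2-N_3$, and define $\Delta_2,\Delta_3$ cyclically. Then $Q=n-2N_B$ and $0\le Q\le n$.

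Eq. (4) implies $\mathrm{Re}\,B\ge-\frac12$. Applying this with $U_1$ replaced by $e^{\pm2\pi i/3}U_1$ gives $3O_B^2\le N_B^2$. Setting two Wilson lines equal gives $3O_k^2\le N_k^2$. Thus $\tau_k=O_k/N_k$, taken to be zero if $N_k=0$, obeys $3\tau_k^2\le1$.

**An estimate for $O_B$.** The first step is to show that

$$2O_B=-\sum_k\tau_k\Delta_k+E,\qquad E^2\le\tfrac23\,nQ .\tag{19}$$

Use (17) with $\zeta=1$, so that $\sum_a x_a^2=6N_1$ and $\|Z\|^2=6Q$. Put

$$J_a=\mathrm{Im}(u_am_a)=-\mathrm{Im}(z_b,z_c).$$

The expression for $\sum_a u_am_a$ in Section 4.2 gives

$$6O_B=3(O_3-O_2)-\sum_a J_a .$$

Next, $x_a^2m_a=(1-\bar v_a)\det(\mathbb 1-V)$ and $\det(\mathbb 1-V)=-6iO_1$. With (14) this gives

$$\sum_a x_a^2J_a=\mathrm{Im}\left[-18iO_1(\bar S_2-S_3)\right]=18\,O_1\Delta_1 .$$

Suppose $N_1>0$, and define $\mu_a=(x_b^2-x_c^2)/(6N_1)$. Then $\mu_b-\mu_c=1-x_a^2/(2N_1)$. Also $\mathrm{Im}(z_a,Z)=J_b-J_c$. It follows that

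$$\sum_a J_a=9\tau_1\Delta_1+\sum_a(\mu_b-\mu_c)J_a=9\tau_1\Delta_1-\mathrm{Im}\Big(\sum_a\mu_az_a,\;Z\Big).$$

The numbers $x_a=|1-v_a|$ are the sides of a possibly degenerate triangle, because $|1-v_a|=|1-v_bv_c|\le x_b+x_c$. Heron's formula gives $\sum_a x_a^4\le2\sum_a x_b^2x_c^2$, which is equivalent to $\sum_a\mu_a^2\le\frac12$. Hence

$$\Big\|\sum_a\mu_az_a\Big\|\le\sum_a|\mu_a|x_a\le\sqrt{3N_1}.$$

Collecting these relations,

$$2O_B=O_3-O_2-3\tau_1\Delta_1+E_1,\qquad |E_1|\le\sqrt{2N_1Q}.\tag{20}$$

If $N_1=0$, then $V=\mathbb 1$ and all $m_a$ vanish, so (20) holds with $E_1=0$.

Now average (20) over the three cyclic relabellings of the quarks. The terms $O_3-O_2$ cancel, and $\sum_k\sqrt{N_k}\le\sqrt{3n}$. This proves (19).

**Proof of (11).** Put $K=\sum_k(\Delta_k^2+3O_k^2)$. Since $3\sum_kN_k^2=n^2+\sum_k\Delta_k^2$,

$$4D_B=(n-Q)^2+4O_B^2,\qquad 3\sum D_{ij}=n^2+K .$$

Thus (11) is equivalent to

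$$4O_B^2\le K+Q(2n-Q).\tag{21}$$

The bound $3O_B^2\le N_B^2$ gives $4D_B\le\frac43(n-Q)^2$. If this is at most $3\sum_kN_k^2$, then (11) holds. Otherwise

$$n^2\le3\sum_kN_k^2<\tfrac43(n-Q)^2\le\tfrac43n^2 ,$$

and consequently

$$\sum_kN_k^2<\tfrac49n^2,\qquad \sum_k\Delta_k^2<\tfrac13n^2,\qquad 2n-Q>\tfrac74n .$$

The first of these forces every $N_k$ to be positive. By Cauchy–Schwarz,

$$\sum_k\frac{N_k^2}{\Delta_k^2+N_k^2}\ge\frac{n^2}{\sum_k(\Delta_k^2+N_k^2)}>\frac97 .$$

Since $3\tau_k^2\le1$, one has $K\ge\sum_k3\tau_k^2(\Delta_k^2+N_k^2)$. A second use of Cauchy–Schwarz gives

$$\Big(\sum_k\tau_k\Delta_k\Big)^2\le\frac K3\sum_k\frac{\Delta_k^2}{\Delta_k^2+N_k^2}\le\frac K3\Big(3-\frac97\Big)=\frac47K .$$

Also $E^2\le\frac23nQ\le\frac8{21}Q(2n-Q)$. Inserting both bounds into (19),

$$4O_B^2\le\Big(\frac47+\frac8{21}\Big)\big[K+Q(2n-Q)\big].$$

The prefactor is $20/21$, so (21) holds. ∎

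**Proof of (12).** By (14), $B=\frac12(h'+h'')$, where

$$h'=\tfrac13\mathrm{tr}\left[U\,\mathrm{diag}(v_2,v_3,v_1)\right],\qquad h''=\tfrac13\mathrm{tr}\left[U\,\mathrm{diag}(v_3,v_1,v_2)\right].$$

Both are normalised traces of SU(3) matrices. Such traces fill the region bounded by the curve $h(\theta)=\frac13(2e^{i\theta}+e^{-2i\theta})$; see [10]. On this curve,

$$\frac{(\mathrm{Im}\,h)^2}{(1-\mathrm{Re}\,h)^3}=\frac{3(1+\cos\theta)}{2(2+\cos\theta)^3}\le\frac29 .$$

At fixed real part, $|\mathrm{Im}\,h|$ is largest on the boundary, so the bound holds throughout the region.

Put $\alpha=1-\mathrm{Re}\,h'$ and $\beta=1-\mathrm{Re}\,h''$, so that $\alpha+\beta=2N_B$. Then

$$|O_B|\le\tfrac{\sqrt2}{6}\left(\alpha^{3/2}+\beta^{3/2}\right)\le\tfrac{\sqrt2}{6}(\alpha+\beta)^{3/2}=\tfrac23N_B^{3/2}.\qquad∎$$

### 4.5 Multiple scattering

The operators $B$, $S_{ij}$ and $A_{ij}$ are singlet matrix elements in $3\otimes3\otimes3$, $3\otimes\bar3$ and $8\otimes8$. Each of these products contains exactly one singlet.

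The average over one scatterer, $\langle\cdots\rangle_1$, commutes with global colour rotations. It therefore has the singlet as an eigenvector. For $k$ independent scatterers $\langle X\rangle=\langle X\rangle_1^k$, and a Poisson average with mean $\bar k$ gives

$$|\langle X\rangle|=\exp\left[-\bar k\,\langle1-\mathrm{Re}\,X\rangle_1\right].$$

Since $1-A_{ij}=\frac98I_{ij}$, (6) can be written as

$$\tfrac29\sum(1-A_{ij})\le1-\mathrm{Re}\,B\le\tfrac12\sum(1-\mathrm{Re}\,S_{ij}).$$

Applying this to one scatterer and exponentiating proves (13). ∎

### 4.6 Extremal configurations

*First family.* Take $U_i=\mathrm{diag}(g_i,1)$ with $g_i\in SU(2)$. The number $s_{ij}=\frac12\mathrm{tr}\,g_ig_j^\dagger$ is the scalar product of two unit vectors in $\mathbb R^4$. The SU(2) identity $\mathrm{tr}\,g\,\mathrm{tr}\,h=\mathrm{tr}\,gh+\mathrm{tr}\,gh^\dagger$ gives

$$S_{ij}=\tfrac13(1+2s_{ij}),\qquad B=\tfrac13\sum s_{ij}.$$

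Thus $Q=0$ for all these configurations. Three unit vectors can have any common scalar product in $[-\frac12,1]$, so all three dipoles can take any common value $S\in[0,1]$. Then $1-B=\frac32(1-S)$, and (11) is also an equality.

*Second family.* Let $U_k$ be $e^{i\theta/3}$ times the diagonal matrix with $e^{-i\theta}$ in place $k$ and $1$ elsewhere. Then

$$S_{ij}=S=\tfrac13(1+2\cos\theta),\qquad B=\tfrac16\left(3+2e^{i\theta}+e^{-2i\theta}\right).$$

Hence $4\,\mathrm{Re}\,B=1+3S^2$, which is equality in the lower bound of (6). As $\theta$ runs over $[0,2\pi/3]$, $S$ covers $[0,1]$.

Drawing $S$ from $\nu$ in the two families gives the ensembles of Result 5. They can be made colour neutral and $C$-even by a random global rotation and a random complex conjugation. Neither operation changes $T$, $D$ or $I$.

At $\theta=2\pi/3$ one has $S=0$ and $B=\frac14(1+i\sqrt3)$. This attains (12) and the upper bound in (9). Mixing it with $\theta=0$ attains the latter for every value of $\sum\langle|S_{ij}|^2\rangle$. Finally, $U_1=U_2$ gives $|B|=|S_{23}|=|S_{31}|$, which attains the lower bound in (9) over its whole non-negative range. ∎

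### 4.7 The four-gluon limit and the number of colours

Eq. (14) gives the exact expression

$$3Q=\mathrm{Re}\left[(3-\mathrm{tr}\,U)(3-\mathrm{tr}\,V)\right]-\tfrac12\mathrm{tr}\left[(2-U-U^\dagger)(2-V-V^\dagger)\right].$$

For weak fields, $U=e^{i\phi^at^a}$ and $V=e^{i\chi^at^a}$, the expansion starts at fourth order:

$$Q=\tfrac1{48}\left(\tfrac13\delta^{ab}\delta^{cd}-d^{abe}d^{cde}\right)\phi^a\phi^b\chi^c\chi^d+\dots$$

This is the order at which the three-quark term of [4] appears.

The upper bound in (6) does not follow from unitarity alone, since it fails for four colours. There, two-gluon exchange gives $T_B=\frac13\sum_{i<j}T_{ij}$. The configuration $U_1=U_2=i\,\mathbb 1$, $U_3=U_4=\mathbb 1$ has $T_B=4$, while the right-hand side equals $8/3$.

## References

[1] E.M. Levin and L.L. Frankfurt, JETP Lett. **2** (1965) 65; H.J. Lipkin and F. Scheck, Phys. Rev. Lett. **16** (1966) 71.

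[2] B.Z. Kopeliovich, L.I. Lapidus and A.B. Zamolodchikov, JETP Lett. **33** (1981) 595; N.N. Nikolaev and B.G. Zakharov, Z. Phys. **C49** (1991) 607.

[3] M. Capua, M. Grothe, D. Ivanov and M. Kapishin, arXiv:0901.2409.

[4] J. Bartels and L. Motyka, arXiv:0711.2196; L. Motyka, arXiv:0808.2215.

[5] M. Praszałowicz and A. Rostworowski, Acta Phys. Polon. **B29** (1998) 745.

[6] Y. Hatta, E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. **A760** (2005) 172; R.E. Gerasimov and A.V. Grabovsky, arXiv:1212.1681; I. Balitsky and A.V. Grabovsky, arXiv:1405.0443.

[7] K. Fukushima and Y. Hidaka, arXiv:0704.2806.

[8] M. Roa, M. Siddikov, Y. Gentile and I. Zemlyakov, arXiv:2603.02394.

[9] B.Z. Kopeliovich, I.K. Potashnikova and I. Schmidt, hep-ph/0508277, Eq. (6); B.Z. Kopeliovich, nucl-th/0306044.

[10] T. Lappi, A. Ramnath, K. Rummukainen and H. Weigert, arXiv:1606.00551.

[11] S. Nussinov, Phys. Rev. Lett. **51** (1983) 2081; S. Nussinov and M.A. Lampert, Phys. Rept. **362** (2002) 193.

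[12] J.-P. Blaizot, E. Iancu and H. Weigert, Nucl. Phys. **A713** (2003) 441; E. Iancu, arXiv:2611.07842.

[13] M.L. Good and W.D. Walker, Phys. Rev. **120** (1960) 1857.

[14] J.D. Bjorken, Phys. Rev. **D47** (1993) 101.

[15] B.Z. Kopeliovich and B.G. Zakharov, Z. Phys. **C43** (1989) 241; M. Jeżabek and A. Rybicki, arXiv:2105.13741.

[16] J. Wolstenholme, *A Book of Mathematical Problems*, Macmillan (1867).
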